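\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sm}{\sigma}
\newcommand{\dt}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[Parabolic integro-differential operators]{A short proof of the
regularity estimates for fully nonlinear parabolic integro-differential
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the H\"older estimate, the
$C^{1,\alpha}$ estimate and the Harnack inequality of Kim and Lee for
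parabolic integro-differential equations with symmetric kernels. The
constants stay bounded as the order tends to two. The underlying decay
estimate for level sets follows from a count of slopes on a grid, one
computation with a Gaussian, and the maximal inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the regularity theorems of Kim and Lee \cite{KL},
which are the parabolic counterparts of those of Caffarelli and Silvestre
\cite{CS}. The proof uses no convex envelope, no regularization of the
solution, no covering of the contact set and no stacked cylinders. All
orders $\sm\in(\sm_0,2)$ are treated at once.

\subsection{Operators}
Fix $0<\lambda\le\Lambda$ and $0<\sm_0<\sm<2$. Let $\cK_0$ be the set of
even measurable kernels on $\R^n$ with
$(2-\sm)\lambda\le |y|^{n+\sm}K(y)\le(2-\sm)\Lambda$. Put
\begin{gather*}
\mu(u,x,y,t)=u(x+y,t)+u(x-y,t)-2u(x,t),\\
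\cL_Ku(x,t)=\int_{\R^n}\mu(u,x,y,t)K(y)\,dy .
\end{gather*}
The extremal operators are
\[
\cM^-u=\inf_{K\in\cK_0}\cL_Ku
=(2-\sm)\int_{\R^n}\frac{\lambda\mu^+-\Lambda\mu^-}{|y|^{n+\sm}}\,dy,
\qquad \cM^+u=-\cM^-(-u).
\]
They do not change if the kernels are allowed to depend on $t$.

\subsection{Main equation}
A solution of a fully nonlinear equation $u_t=\cI u$ that is elliptic with
respect to $\cK_0$ satisfies, with $C_0=\sup|\cI0|$,
\begin{equation}\label{main}
\cM^-u-u_t\le C_0\qquad\text{and}\qquad \cM^+u-u_t\ge-C_0 .
\end{equation}
For bounded viscosity solutions of \eqref{main} we prove the H\"older
estimate (Theorem \ref{holder}) and, when $u\ge0$, the Harnack inequality
(Theorem \ref{harnack}). For translation invariant $\cI$ we prove the
$C^{1,\alpha}$ estimate in space (Theorem \ref{c1a}). These are Theorems
5.1.2, 5.3.1 and 5.2.1 of \cite{KL}, in the numbering of the arXiv version.
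Our Harnack constant does not involve $\|u\|_\infty$. All three rest on the
decay estimate for nonnegative supersolutions, or weak Harnack inequality
(Theorem \ref{decay}).

\subsection{Known results and key observations}
The proofs of the decay estimate in \cite{KL} and by Chang-Lara and D\'avila
\cite{CD1} follow Tso \cite{T} and L.~Wang \cite{W1}. They form a parabolic
envelope, prove that it is flat near the contact set, and cover that set by
boxes of varying size. A barrier and a Calder\'on--Zygmund decomposition
with stacked cubes complete the argument. Silvestre \cite{Si} has a short
proof of H\"older continuity based on an ordinary differential equation, but
its constants degenerate as $\sm\to2$.

The closest work, and the simplest proof uniform in $\sm$ that we know, is
that of Schwab and Silvestre \cite{SS}, which covers many more kernels than
we do. They replace the envelope by an inf-convolution in space. Their proof
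still selects good rings around contact points and covers with them, and it
then needs barriers, a stacked point estimate and the crawling ink spots
theorem. For second order equations, Mooney \cite{M} and Sen \cite{Se} avoid
coverings by applying the area formula on the contact set. In the nonlocal
case that set can have measure zero.

Our proof is built on four observations.

$\bullet$ Two affine functions that approximate the same function on a cube
have nearly the same slope. This bounds the measure of a set of slopes at any
one scale. The factor $2-\sm$ makes the scales a probability space, so we can
\emph{average} these bounds instead of choosing a scale for each contact
point and covering (Lemma \ref{slopes}). This is the main new step. The
weights on the scales are those of the ring lemma in \cite{CS}.

$\bullet$ The height of a supporting plane with fixed slope satisfies a
differential inequality in time. This height is used in \cite{T,CD1}, and
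the idea of differentiating a spatial minimum and then working on time slices
is from \cite{SS}. We apply it directly to semicontinuous functions. It gives
both the measure estimate and the tail bound needed for the Harnack
inequality.

$\bullet$ The second difference of a Gaussian is explicit. Hence the
classical barrier of Hopf type works for all $\sm$ by a single computation.

$\bullet$ The time lag does not require stacking. It is enough to follow a
sequence of cylinders shrinking to a point from the future, and to stop at
the last one that meets a lower level set. This adapts to fractional order
the arguments of Savin \cite{Sa} and Y.~Wang \cite{W2} for second order
equations. The boundary layer is handled as in \cite{M,Se}.

The deductions in Section \ref{sec-reg} follow the usual scheme of
\cite{CC,CS} and are included to make the proof complete. The use of tails
integrated in time comes from \cite{CD2}, where a Harnack inequality is
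proved for $\sm\ge1$.

\subsection{Outline of the paper}
Section \ref{sec-pre} fixes the notion of solution and states the two
textbook theorems that we use. Section \ref{sec-abp} contains the measure
estimate, Section \ref{sec-decay} the decay estimate, and Section
\ref{sec-reg} the three regularity theorems.

\subsection{Notations}
\begin{enumerate}
\item A constant is \emph{universal} if it depends only on
$n,\lambda,\Lambda,\sm_0$. When a statement has further parameters, $c$ and
$C$ may also depend on those, as indicated there.
\item $Q_r=B_r\times(-r^\sm,0]$, $Q_r(X)=X+Q_r$ and
$\bar Q_r=B_r\times(-r^\sm,r^\sm]$.
\item $u^\pm=\max\{\pm u,0\}$ and
$\Tail(u,t)=(2-\sm)\int_{\R^n}|u(y,t)|(1+|y|)^{-n-\sm}dy$.
\item H\"older norms refer to the distance $(|x-y|^\sm+|t-s|)^{1/\sm}$, and
$\|u\|_{C^{1,\alpha}}=\|u\|_{C^\alpha}+\|\nabla_xu\|_{C^\alpha}$.
\item A function that satisfies an inequality in $\Omega\times J$ is bounded
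and Borel on $\R^n\times J$, and $\|u\|_\infty$ is its supremum norm there.
The letter $f$ denotes a bounded nonnegative Borel function of $t$ alone.
\end{enumerate}

\section{Preliminaries}\label{sec-pre}

\begin{definition}
Let $\cJ$ be $\cM^\pm$ or an operator $\cI$ as in Section \ref{sec-c1a}. The
inequality $\cJ u-u_t\le g$ holds at $(x,t)$ if
\[
\cJ[\vp\chi_U+u\chi_{\R^n\setminus U}](x,t)-\vp_t(x,t)\le g(x,t)
\]
whenever $U\ni x$ is an open ball and $\vp$ is a $C^2$ function with
$\vp(x,t)=u(x,t)$ and $\vp\le u$ on $U\times(t-h,t]$ for some $h>0$. It holds
in $\Omega\times J$ if $u$ is lower semicontinuous there and it holds at
every point. The inequality $\cJ u-u_t\ge g$ is defined symmetrically.
\end{definition}

Shrinking $U$ increases the left side, so it suffices to test on small balls
centered at $x$. It also suffices to test with strict contact, because we may
subtract $\epsilon(|y-x|^2+t-s)$ from $\vp(y,s)$. Two rules follow directly
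from the definition.

\emph{Scaling.} If $\cM^-u-u_t\le f$, then $u(x_0+rx,t_0+r^\sm t)$ satisfies
the same inequality with right side $r^\sm f(t_0+r^\sm t)$. In particular
$\int f\,dt$ is invariant.

\emph{Addition.} If $\cM^-u-u_t\le g$ at a point near which a bounded
function $b$ is $C^2$, then at that point
\begin{equation}\label{add}
\cM^-(u+b)-(u+b)_t\le g+\cM^+b-b_t .
\end{equation}

We use two classical theorems. The first is Lebesgue's: a nondecreasing
function $g$ on $[a,b]$ is differentiable almost everywhere, and
$\int_a^bg'\le g(b)-g(a)$. The second is the Hardy--Littlewood inequality for
a doubling measure \cite[Theorem 2.2]{H}: if every point of $E$ is the center
of a ball in which $S$ has density at least $\nu$, then
\begin{equation}\label{HL}
|E|\le C\nu^{-1}|S|,
\end{equation}
where $C$ depends only on the doubling constant. We apply it to Lebesgue
measure on $\R^{n+1}$ with the metric $\max\{|x-y|^{\sm/2},|t-s|^{1/2}\}$. A
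ball of radius $\varrho$ has measure $2|B_1|\varrho^{2+2n/\sm}$, so $C$ is
universal.

\section{A nonlocal Alexandroff--Bakelman--Pucci estimate}\label{sec-abp}

\subsection{Counting slopes}
The following lemma takes the place of the area formula. It involves neither
an equation nor convexity.

\begin{lemma}\label{slopes}
Let $v:\R^n\to\R$ and $P\subset\R^n$ be measurable. Suppose that for each
$p\in P$ there are a point $x_p$ and an affine function $\ell_p$ of slope $p$
such that
\[
\ell_p\le-\tfrac12\ \text{ in }B_1(x_p),\qquad
(2-\sm)\int_{B_1(x_p)}\frac{|v-\ell_p|(y)}{|y-x_p|^{n+\sm}}\,dy\le A .
\]
Then $|P|\le C|\{v<0\}|$, where $C$ depends only on $n,\sm_0,A$.
\end{lemma}

\begin{proof}
Fix $\rho\in(0,1)$ with $2n^{n/2}\rho^{\sm_0}A\le1/8$. For each $k\ge0$,
partition $\R^n$ into a grid of cubes of diameter $r_k=2^{-k}\rho$. Let
$F_k(p)$ be the cube that contains $x_p$, and set
\[
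e_k(p)=\frac{4^k}{|F_k(p)|}\int_{F_k(p)}|v-\ell_p|,\qquad
w_k=(1-2^{\sm-2})\,2^{k(\sm-2)} .
\]
Then $\sum_kw_k=1$. Since $1-2^{\sm-2}\le2-\sm$ and
$\sum_{r_k\ge d}r_k^{-n-\sm}\le2d^{-n-\sm}$,
\[
\sum_kw_ke_k(p)\le n^{n/2}\rho^\sm(2-\sm)\sum_kr_k^{-n-\sm}
\int_{F_k(p)}|v-\ell_p|\le 2n^{n/2}\rho^\sm A\le\frac18 .
\]
Let $P_k=\{p\in P:e_k(p)\le1/4\}$. Chebyshev's inequality in $k$ gives
\begin{equation}\label{average}
\chi_P\le2\sum_kw_k\chi_{P_k}.
\end{equation}

Fix $k$. If $p\in P_k$, then $|v-\ell_p|<1/2$, and hence $v<0$, on at least
half of $F_k(p)$. So at most $Cr_k^{-n}|\{v<0\}|$ cubes occur as $F_k(p)$
with $p\in P_k$. If $p,q\in P_k$ have the same cube $F$, then the equivalence
of norms on affine functions and the triangle inequality give
\[
c\,r_k|p-q|\le\frac1{|F|}\int_F|\ell_p-\ell_q|\le4^{-k}=\rho^{-2}r_k^2 .
\]
Thus the slopes belonging to one cube lie in a ball of radius $Cr_k$, and
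$P_k$ lies in an open set of measure at most $C|\{v<0\}|$. Replace each $P_k$
in \eqref{average} by this open set and integrate.
\end{proof}

\subsection{The parabolic estimate}

\begin{thm}\label{abp}
Let $R\ge1$, $A>0$, $0<\tau<T$ and $\int_0^Tf\le1$. Let $v$ be a bounded
Borel function on $\R^n\times[0,T]$ such that $\min\{v,0\}$ is lower
semicontinuous and vanishes outside $B_R\times(0,T]$. Suppose that
$\inf v(\cdot,T)\le-4$ and that
\[
\cM^-v-v_t\le f(t)+A\chi_{(0,\tau)}(t)\quad
\text{at every point of }\{v<0\}.
\]
Then, for some $\nu>0$ depending only on $n,\lambda,\sm_0,R,A$,

$(a)$ $|\{v<0\}\cap\{t<\tau\}|\ge\nu$,

$(b)$ $\displaystyle 2\lambda(2-\sm)\int_\tau^T\!\!\int_{\R^n}
\frac{v^+(y,t)}{(R+|y|)^{n+\sm}}\,dy\,dt\le A\tau$.
\end{thm}

\begin{proof}
For $|p|<1/(6R)$ define
\begin{gather*}
m_p(t)=\min\Bigl\{-1,\ \inf_{|x|\le R}\bigl(v(x,t)-p\cdot x\bigr)\Bigr\},\\
Dm_p(t)=\limsup_{h\downarrow0}\frac{m_p(t)-m_p(t-h)}h,\qquad H_p=Dm_p+f .
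\end{gather*}
Replacing $v$ by $\min\{v,0\}$ does not change $m_p$. Hence $m_p(t)$ is lower
semicontinuous in $(p,t)$, and the infimum is attained when $m_p(t)<-1$. Also
$m_p(0)=-1$ and $m_p(T)\le-3$.

(i) \emph{The differential inequality.} If $m_p(t)=-1$, then $Dm_p(t)\ge0$.
Suppose that $m_p(t)<-1$. Let $x$ be a minimum point and put
$\ell(y)=m_p(t)+p\cdot y$. In $B_{3R}$ we have $\ell\le-1/2$ and
$\ell\le v(\cdot,t)$. Moreover $v(x,t)=\ell(x)<0$, so $x\in B_R$. Omitting
$t$ on the right, we have
\begin{equation}\label{mu}
\begin{aligned}
\mu(v,x,y,t)&=|v-\ell|(x+y)+|v-\ell|(x-y)&&\text{for }|y|<2R,\\
\mu(v,x,y,t)&\ge v^+(x+y)+v^+(x-y)&&\text{for all }y .
\end{aligned}
\end{equation}
The second line follows from the first if $|y|<2R$, and from
$x\pm y\notin B_R$ otherwise.

For any real $q>Dm_p(t)$, the function $\ell(y)+q(s-t)$ lies below $v(y,s)$
when $y\in B_R$ and $s\le t$ is close to $t$. Test with it on
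$U=B_\epsilon(x)$, and let $\epsilon\downarrow0$ and $q\downarrow Dm_p(t)$.
By monotone convergence,
\begin{equation}\label{ode}
0\le\lambda(2-\sm)\int_{\R^n}\frac{\mu(v,x,y,t)}{|y|^{n+\sm}}\,dy
\le H_p(t)+A\chi_{(0,\tau)}(t).
\end{equation}
In both cases $H_p(t)\ge-A\chi_{(0,\tau)}(t)$.

(ii) \emph{Integration in time.} Take $N>A+\sup f$. The function
$g(t)=m_p(t)+Nt$ is lower semicontinuous and $Dg>0$ on $(0,T]$, so its
minimum on any closed interval is attained at the left endpoint. Thus $g$ is
nondecreasing, and therefore left continuous. It follows that $h$ may be
taken rational in the definition of $Dm_p$, so $H_p(t)$ is Borel in $(p,t)$.
Lebesgue's theorem gives $\int_0^TH_p\le m_p(T)-m_p(0)+1\le-1$. Hence
\begin{equation}\label{H}
1+\int_0^TH_p^+\le\int_0^TH_p^-\le A\,|\{t:H_p(t)<0\}|\le A\tau .
\end{equation}

(iii) \emph{Proof of} $(a)$. Let $P_t=\{p:H_p(t)<0\}$, which is empty for
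$t\ge\tau$. If $p\in P_t$, then $m_p(t)<-1$. By \eqref{mu} and \eqref{ode},
Lemma \ref{slopes} applies to $v(\cdot,t)$ and $P_t$ with the constant
$A/(2\lambda)$. By \eqref{H} and Fubini's theorem,
\[
A^{-1}|B_{1/(6R)}|\le\int_0^\tau|P_t|\,dt
\le C\int_0^\tau|\{v(\cdot,t)<0\}|\,dt .
\]

(iv) \emph{Proof of} $(b)$. On $[\tau,T]$ we have $Dm_0\ge-f$, so
$m_0(t)\le m_0(T)+1<-1$ there. Thus \eqref{ode} holds with $p=0$ for all
$t\in[\tau,T]$. Insert the second line of \eqref{mu}, use $|x|<R$, and
integrate in $t$ with the help of \eqref{H}.
\end{proof}

\section{Decay estimate of upper level sets}\label{sec-decay}

In Sections \ref{sec-barrier} and \ref{sec-key} we fix $\dt\in(0,1)$, a time
$T\in[\dt,1/\dt]$ and a point $x_1$ with $|x_1|\le1/\dt$. We let $\Omega$ be
any ball containing $B_\dt\cup B_\dt(x_1)$. The constants in these two
sections depend only on $n,\lambda,\Lambda,\sm_0$ and $\dt$.

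\subsection{A special function}\label{sec-barrier}

\begin{lemma}\label{barrier}
Let $\tau=\dt^3/4$. There are constants $A,M>1$ and a bounded smooth function
$\Phi\le M$ on $\R^n\times[0,T]$, with $\Phi(x_1,T)\ge5$, such that

$(a)$ $\{\Phi>0\}\subset(\Omega\cap B_{2/\dt})\times(0,T]$ and
$\{\Phi>0\}\cap\{t<\tau\}\subset B_\dt\times(0,\dt)$,

$(b)$ $\cM^-\Phi-\Phi_t\ge-A\chi_{(0,\tau)}(t)$ in $\{\Phi>0\}$.
\end{lemma}

\begin{proof}
For $k,\beta,N\ge1$ to be chosen, put
\[
z=x-\frac tT\,x_1,\qquad\psi=\frac{\dt^2t}T-|z|^2,\qquad
\Phi=Ne^{-\beta t}(e^{k\psi}-1).
\]
The set $\{\Phi>0\}$ is $\{|z|<\dt\sqrt{t/T}\}$, which gives $(a)$. Next,
\begin{align*}
e^{-k\psi}\mu(e^{k\psi},x,y,t)&=2e^{-k|y|^2}\cosh(2kz\cdot y)-2\\
&\ge4k^2(z\cdot y)^2e^{-k|y|^2}-2\min\{1,k|y|^2\}.
\end{align*}
With $\omega=|\partial B_1|$ we have
\[
(2-\sm)\int_{B_1}\frac{y_1^2\,dy}{|y|^{n+\sm}}=\frac\omega n,\qquad
(2-\sm)\int_{\R^n}\frac{\min\{1,|y|^2\}}{|y|^{n+\sm}}\,dy=\frac{2\omega}\sm .
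\]
So the substitution $y\mapsto y/\sqrt k$ gives
$\cM^-e^{k\psi}\ge k^{\sm/2}(ck|z|^2-C)e^{k\psi}$. In $\{\psi>0\}$ we have
$|\psi_t|\le C$, and therefore
\[
\frac{\cM^-\Phi-\Phi_t}{Ne^{-\beta t}e^{k\psi}}
\ge c\,k^{1+\sm_0/2}|z|^2+\beta(1-e^{-k\psi})-Ck .
\]
If $t\ge\tau$, then $|z|^2+\psi\ge\dt^3\tau$, so $|z|^2$ or $\psi$ is at
least $\dt^3\tau/2$. Choose $k$ so that the right side is nonnegative in the
first case. Then choose $\beta$ so that it is nonnegative in the second case,
and $N$ so that $\Phi(x_1,T)\ge5$. Finally take $M=Ne^k$ and $A=CkM$.
\end{proof}

\subsection{Key lemma}\label{sec-key}

\begin{lemma}\label{key}
Let $u\ge0$ on $\R^n\times(0,T]$ and $\cM^-u-u_t\le f$ in
$\Omega\times(0,T]$. If $u(x_1,T)\le1$ and $\int_0^Tf\le1$, then
\[
\bigl|\{u\le M\}\cap\bigl(B_\dt\times(0,\dt)\bigr)\bigr|\ge\nu>0
\qquad\text{and}\qquad\int_\dt^T\Tail(u,t)\,dt\le C .
\]
\end{lemma}

\begin{proof}
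Set $u(\cdot,0)=0$ and $v=u-\Phi$. The function $\min\{v,0\}$ is lower
semicontinuous in $\{\Phi>0\}$ because $u$ is. At all other points it is zero
and continuous, since $-\Phi^+\le\min\{v,0\}\le0$. By \eqref{add} and Lemma
\ref{barrier}, Theorem \ref{abp} applies with $R=2/\dt$. Both claims follow,
because $\{v<0\}\subset\{\Phi>0\}$ and $u\le v^++M$.
\end{proof}

\subsection{Decay estimate through a stopping time}

\begin{thm}\label{decay}
There is a universal $\vep\in(0,1)$ with the following property. Let
$\dt\in(0,1)$, $\dt<R\le2$ and $\dt<T\le8$. Let $u\ge0$ on $\R^n\times(0,T]$
and $\cM^-u-u_t\le f$ in $B_R\times(0,T]$. Put
$G=B_{R-\dt}\times(0,T-\dt)$. Then for all $x_1\in B_{R-\dt}$ and $s>0$,
\[
|\{u>s\}\cap G|\le C\Bigl(u(x_1,T)+\int_0^Tf\Bigr)^{\vep}s^{-\vep},
\]
where $C$ depends only on $n,\lambda,\Lambda,\sm_0$ and $\dt$.
\end{thm}

\begin{proof}
By homogeneity it suffices to prove the bound $Cs^{-\vep}$ when
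$u(x_1,T)+\int f\le1$. Let $\tau_j=4^{-j-1}\dt^2$ and
$r_j=\tau_j^{1/\sm}\le2^{-j-1}\dt$. To each $X=(x_0,t_0)\in G$ attach the
cylinders
\[
D_j(X)=B_{r_j}(x_0)\times(t_0+\tau_j,t_0+2\tau_j),\qquad j\ge0 .
\]

(i) There are universal $M>1$ and $\nu>0$ such that, for every $h\ge1$,
\begin{equation}\label{step}
D_j\cap\{u\le h\}\ne\emptyset\quad\Longrightarrow\quad
|D_{j+1}\cap\{u\le Mh\}|\ge\nu|D_{j+1}| .
\end{equation}
Indeed, translate and rescale so that $D_{j+1}$ becomes $B_1\times(0,1)$.
Then $D_j$ becomes $B_\vartheta\times(3,7)$ with $\vartheta=4^{1/\sm}$, and
the inequality for $u$ holds in $B_{2\vartheta}\times(0,7]$. Apply Lemma
\ref{key} to $u/h$, with $\min\{1/7,4^{-1/\sm_0}\}$ in place of $\dt$.

(ii) Apply Lemma \ref{key} once more, without rescaling, with the origin at
$(x_0,t_0+\tau_0)$ and with $\min\{1/8,(\dt/2)^{4/\sm_0}\}$ in place of
$\dt$. It shows that $D_0(X)$ meets $\{u\le h_0\}$, where $h_0>1$ depends
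only on $\dt$ and universal constants. Put $h_k=M^kh_0$. By \eqref{step} and
induction, $D_k(X)$ meets $\{u\le h_k\}$ for every $k$.

(iii) Let $E_k=\{u>h_k\}\cap G$ and $X\in E_k$. By lower semicontinuity,
$D_j(X)$ misses $\{u\le h_k\}$ for all large $j$. So there is a last index
$j$ for which $D_j(X)$ meets this set, and $j\ge k$ by (ii). Then $u>h_k$ on
all of $D_{j+1}(X)$. By \eqref{step}, the set $\{h_k<u\le h_{k+1}\}$
therefore has density at least $\nu$ in $D_{j+1}(X)$.

This cylinder lies in $G_k=B_{R-\dt+2^{-k}}\times(0,T-\dt+2^{-k})$. It also
fills the fraction $2^{-2-n/\sm}$ of the metric ball of radius
$(2\tau_{j+1})^{1/2}$ about $X$. Hence \eqref{HL} gives
\[
c\,|E_k|\le|\{h_k<u\le h_{k+1}\}\cap G_k|\le|E_k|-|E_{k+1}|+C2^{-k}
\]
with a universal $c\in(0,1/4)$. Thus $|E_{k+1}|\le(1-c)|E_k|+C2^{-k}$, and so
$|E_k|\le C(1-c)^k$. The theorem follows for any $\vep\in(0,1)$ with
$M^{-\vep}\ge1-c$.
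\end{proof}

\noindent\emph{Remark.} The set $G$ precedes the point $(x_1,T)$, as in
\cite[Lemma 4.4.1]{KL}. In \cite[Theorems 4.4.2 and 4.4.3]{KL} the cylinder
is printed after the point. The supersolutions $Nt^+$, with $N$ large, show
that the order has to be the one above.

\section{Regularity theory}\label{sec-reg}

\subsection{H\"older estimates}
We first put Theorem \ref{decay} in a form that allows negative values far
away. Let $Q^*=B_{1/4}\times(-1,-1/2)$.

\begin{lemma}\label{growth}
There are universal $\kappa\in(0,1)$ and $C_*$ with the following property.
Let $w\ge0$ and $\cM^-w-w_t\le C_0$ in $Q_1$. If $w\ge s>0$ on at least half
of $Q^*$, then
\[
w\ge\kappa s-C_0-C_*\int_{-1}^0\Tail(w^-,t)\,dt\quad\text{in }
B_{1/4}\times(-1/4,0].
\]
\end{lemma}

\begin{proof}
We have $w^+=w+w^-$, and $w^-=0$ in $Q_1$. By \eqref{add},
\[
\cM^-w^+-(w^+)_t\le C_0+C_*\Tail(w^-,t)\quad\text{in }B_{1/2}\times(-1,0].
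\]
For $t_1\in(-1/4,0]$, apply Theorem \ref{decay} to $w^+$ in
$B_{1/2}\times(-1,t_1]$, with $\dt=1/4$ and the level $s/2$. The left side of
that estimate is at least $|Q^*|/2$.
\end{proof}

\begin{thm}\label{holder}
There is a universal $\alpha\in(0,1)$ with the following property. If $u$
satisfies \eqref{main} in $B_R\times(a,b]$ and $\dt\in(0,1)$, then
\[
\|u\|_{C^\alpha(B_{R-\dt}\times(a+\dt,b])}\le C(\|u\|_\infty+C_0),
\]
where $C$ depends only on $n,\lambda,\Lambda,\sm_0$ and $\dt$. In particular,
if \eqref{main} holds in $\bar Q_2$, then
$\|u\|_{C^\alpha(\bar Q_{1/2})}\le C(\|u\|_\infty+C_0)$ with a universal $C$.
\end{thm}

\begin{proof}
For each $X$ in the smaller cylinder, \eqref{main} holds in $Q_{r_0}(X)$ with
$r_0=\dt^{2/\sm_0}$. By scaling, it suffices to prove that
$\osc_{Q_r}u\le Cr^\alpha$ for $r\le1$ when \eqref{main} holds in $Q_1$,
$|u|\le1/2$ and $C_0\le\kappa/8$.

Let $\rho=16^{-1/\sm_0}$, so that $Q_\rho\subset B_{1/4}\times(-1/4,0]$. By
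dominated convergence we can fix $\alpha\in(0,\sm_0/2)$ with
\[
\rho^\alpha\ge1-\frac\kappa4,\qquad
2C_*\int_{|x|\ge1}\frac{(|x|/\rho)^\alpha-1}{|x|^{n+\sm_0}}\,dx
\le\frac\kappa8 .
\]
We construct nested closed intervals $I_k\supset u(Q_{\rho^k})$ of length
$\rho^{\alpha k}$, starting with $I_0=[-1/2,1/2]$. Given $I_0,\dots,I_k$, set
\[
w(x,t)=\rho^{-\alpha k}\bigl(u(\rho^kx,\rho^{k\sm}t)-\min I_k\bigr).
\]
Both $w$ and $1-w$ are nonnegative and satisfy \eqref{main} in $Q_1$. Let
$-1<t\le0$ and $\rho^{1-j}\le|x|<\rho^{-j}$ with $j\ge1$. Then
$u(\rho^kx,\rho^{k\sm}t)\in I_{\max\{k-j,0\}}$, so $w(x,t)$ is within
$\rho^{-\alpha j}-1\le(|x|/\rho)^\alpha-1$ of $[0,1]$.

One of $w$ and $1-w$ is at least $1/2$ on half of $Q^*$. By Lemma
\ref{growth}, that function is at least $\kappa/4$ in $Q_\rho$. So
$w(Q_\rho)$ lies in a subinterval of $[0,1]$ of length $\rho^\alpha$, and
this defines $I_{k+1}$.
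\end{proof}

\subsection{$C^{1,\alpha}$-estimates}\label{sec-c1a}
Given $\eta,C_1>0$, let $\cK_1$ consist of the kernels $K\in\cK_0$ with
\begin{equation}\label{K1}
\int_{|y|\ge2\eta}|K(y)-K(y-h)|\,dy\le C_1|h|\quad\text{for }|h|<\eta .
\end{equation}
Let $u$ be a bounded viscosity solution of $u_t=\cI u$ in
$\bar Q_2=B_2\times J$. Here $\cI\psi(x,t)$ is defined whenever $\psi$ is
bounded and $\psi(\cdot,t)$ is $C^2$ near $x$. We assume that

$(a)$ $\cI$ commutes with translations in $x$,

$(b)$ $\cI[\vp\chi_U+u\chi_{\R^n\setminus U}]$ is continuous in $U\times J$
for every ball $U\subset B_2$ and every $\vp\in C^2(\R^n)$,

$(c)$ $\cI\psi_1-\cI\psi_2\le\sup_{K\in\cK_1}\cL_K(\psi_1-\psi_2)$.

\noindent Conditions $(b)$ and $(c)$ are contained in the definition of
ellipticity in \cite{KL}, and $(a)$ is implicit there.

\begin{lemma}\label{diff}
Let $\zeta\in C_c(B_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $B_R$, and
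let $|h|<\eta$. Then $w=(\zeta u)(\cdot+h,\cdot)-\zeta u$ satisfies
\eqref{main} in $B_{R-3\eta}\times J$ with $C_0=2C_1|h|\,\|u\|_\infty$.
\end{lemma}

\begin{proof}
We prove the second inequality by doubling the variables. The first follows
on replacing $u$ by $-u$ and $\cI$ by $-\cI[-\,\cdot\,]$. Let
$v=u(\cdot+h,\cdot)$. Let $\vp$ touch $w$ strictly from above at $(x_0,t_0)$
in $N=\overline{B_{2r}(x_0)}\times[t_0-r,t_0]$, where $r<\eta$ and
$N\subset B_{R-3\eta}\times J$. Note that $w=v-u$ in $N$.

Let $(x_i,t_i,y_i,s_i)$ maximize
\[
v(x,t)-u(y,s)-\vp(x,t)-j|x-y|^2-i(t-s)^2
\]
on $N\times N$. For fixed $j$, a subsequence converges as $i\to\infty$ to a
point $(\bar x,\bar t,\bar y,\bar t)$ that maximizes the same expression on
$\{s=t\}$. By strictness, $(\bar x,\bar y,\bar t)\to(x_0,x_0,t_0)$ as
$j\to\infty$.

Fix a large $j$ and a small $\varrho>0$. Freezing one pair of variables gives
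test functions for $v$ on $B_\varrho(\bar x)$ and for $u$ on
$B_\varrho(\bar y)$. Extend them by $v$ and $u$ outside these balls, and call
the results $V_i$ and $W_i$. Subtracting the two viscosity inequalities gives
\[
\vp_t(x_i,t_i)\le\cI V_i(x_i,t_i)-\cI W_i(y_i,s_i).
\]
On the two balls, $V_i(\cdot,t_i)$ and $W_i(\cdot,s_i)$ converge in $C^2$.
Let $V$ and $W$ be the limits, again extended by $v$ and $u$. Conditions
$(b)$ and $(c)$ let us pass to the limit, and then $(a)$ and $(c)$ give
\[
\vp_t(\bar x,\bar t)\le\sup_{K\in\cK_1}\int_{\R^n}
\bigl[\mu(V,\bar x,z,\bar t)-\mu(W,\bar y,z,\bar t)\bigr]K(z)\,dz .
\]
For $|z|<\varrho$ the bracket is $O(j|z|^2)$. For $\varrho\le|z|<r$ it is at
most $\mu(\vp,\bar x,z,\bar t)$, as we see by comparing the maximum point
with $(\bar x\pm z,\bar y\pm z)$. For $|z|\ge r$, write $u=\zeta u+b$. The
part of the bracket that comes from the continuous function $\zeta u$ tends
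uniformly to $\mu(w,x_0,z,t_0)$ as $j\to\infty$. With $h'=\bar x+h-\bar y$,
the part that comes from $b$ contributes
\[
2\int_{|z|\ge2\eta}b(\bar y+z,\bar t)\bigl(K(z-h')-K(z)\bigr)\,dz
\le2C_1|h'|\,\|u\|_\infty
\]
by \eqref{K1}. Let $\varrho\to0$ and then $j\to\infty$. This gives the
required inequality with $U=B_r(x_0)$.
\end{proof}

\begin{thm}\label{c1a}
There are universal $\eta,\alpha>0$ such that, under the assumptions above,
\[
\|u\|_{C^{1,\alpha}(\bar Q_{1/2})}\le C\bigl(\|u\|_\infty+\sup|\cI0|\bigr),
\]
where $C$ depends only on $n,\lambda,\Lambda,\sm_0$ and $C_1$.
\end{thm}

\begin{proof}
By $(c)$, $u$ satisfies \eqref{main} with $C_0=\sup|\cI0|$, so Theorem
\ref{holder} bounds $\|u\|_{C^\alpha}$. To bound the gradient, assume that
$\|u\|_\infty\le1$. Decrease $\alpha$ so that $N\alpha<1<(N+1)\alpha$ for an
integer $N$, and set
\begin{gather*}
\eta=\frac1{7(N+2)},\qquad R_k=2-7k\eta,\\
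t_k=-2^\sm+k\,\frac{2^\sm-1}{N+2},\qquad\beta_k=\min\{k\alpha,1\}.
\end{gather*}
We claim that, for $0\le k\le N+1$,
\begin{equation}\label{ind}
|u(x+h,t)-u(x,t)|\le C|h|^{\beta_k}\quad
\text{if }|h|<\eta,\ |x|<R_k,\ t>t_k .
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and take a Lipschitz cutoff
$\zeta$ that equals $1$ in $B_{R_k-2\eta}$ and $0$ outside $B_{R_k-\eta}$.
The function $w$ of Lemma \ref{diff} satisfies $|w|\le C|h|^{\beta_k}$ for
all $x\in\R^n$ and $t>t_k$. Theorem \ref{holder} therefore gives
\begin{equation}\label{quot}
\|u(\cdot+h,\cdot)-u\|_{C^\alpha(B_{R_k-6\eta}\times(t_{k+1},2^\sm])}
\le C|h|^{\beta_k}.
\end{equation}

Let $k\le N$, $|x|<R_{k+1}$ and $t>t_{k+1}$, and put
$q(h)=|u(x+h,t)-u(x,t)|/|h|$. By \eqref{quot},
\[
|u(x+2h,t)-2u(x+h,t)+u(x,t)|\le C|h|^{(k+1)\alpha},
\]
so $q(h)\le q(2h)+C|h|^{(k+1)\alpha-1}$. Iterate until the increment has
length at least $\eta$, where $q\le2/\eta$. Since $(k+1)\alpha\ne1$, summing
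the geometric series gives \eqref{ind} for $k+1$.

For $k=N+1$, \eqref{quot} bounds the difference quotients of $u$ in
$C^\alpha(B_1\times(-1,2^\sm])$. By the Arzel\`a--Ascoli theorem,
$\nabla_xu$ exists there and obeys the same bound.
\end{proof}

\subsection{Harnack inequality}

\begin{thm}\label{harnack}
Let $\dt\in(0,1)$ and $2\dt<T\le8$. If $u\ge0$ on $\R^n\times(0,T]$ and $u$
satisfies \eqref{main} in $B_2\times(0,T]$, then
\[
\sup_{B_{2-\dt}\times(\dt,T-\dt)}u\le
C\Bigl(\inf_{B_{2-\dt}}u(\cdot,T)+C_0\Bigr),
\]
where $C$ depends only on $n,\lambda,\Lambda,\sm_0$ and $\dt$.
\end{thm}

\begin{proof}
We may assume that $u(x_1,T)+8C_0\le1$ for some $x_1\in B_{2-\dt}$. For
$0\le\varrho\le\dt/2$ put
$G^\varrho=B_{2-\dt/2-\varrho}\times(\dt/2+\varrho,T-\dt)$. Theorem
\ref{decay} and Lemma \ref{key}, with $\dt/8$ in place of $\dt$, give
\begin{equation}\label{two}
|\{u>s\}\cap G^0|\le Cs^{-\vep},\qquad\int_{\dt/2}^T\Tail(u,t)\,dt\le C .
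\end{equation}

Let $X=(x_0,t_0)$ and $r\le1$ be such that $Q_r(X)\subset G^0$, and put
$S=\sup_{Q_r(X)}u$. We claim that
\begin{equation}\label{local}
u(X)\le\theta S+Cr^{-\beta},\qquad
\theta=1-\frac\kappa2,\quad\beta=\frac{n+2}\vep .
\end{equation}
We may assume that $S>0$. The function $w(x,t)=S-u(x_0+rx,t_0+r^\sm t)$ is
nonnegative and satisfies $\cM^-w-w_t\le1$ in $Q_1$. If $w<S/2$ on at least
half of $Q^*$, then \eqref{two} gives $r^{n+\sm}\le CS^{-\vep}$. In that case
$u(X)\le S\le Cr^{-\beta}$.

Otherwise Lemma \ref{growth} applies with $s=S/2$. We have
$w^-(x,t)\le u(x_0+rx,t_0+r^\sm t)$ and $1+|x|\ge(1+|x_0+rx|)/3$. By a change
of variables and \eqref{two}, it follows that
$\int_{-1}^0\Tail(w^-,t)\,dt\le Cr^{-n-\sm}$. Therefore
\[
S-u(X)=w(0,0)\ge\kappa S/2-Cr^{-n-\sm},
\]
and \eqref{local} is proved.

Let $S_k$ be the supremum of $u$ on $G^{\dt/(2k)}$. If $X$ lies in this set
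and $r=\bigl(\dt/(2k(k+1))\bigr)^{2/\sm_0}$, then
$Q_r(X)\subset G^{\dt/(2k+2)}$. So \eqref{local} gives
$S_k\le\theta S_{k+1}+Ck^{4\beta/\sm_0}$, and hence
\[
S_1\le\theta^k\|u\|_\infty+C\sum_{j\ge1}\theta^{j-1}j^{4\beta/\sm_0}.
\]
Letting $k\to\infty$ gives $S_1\le C$, which is the assertion.
\end{proof}

\noindent\emph{Remark.} The cylinders used in \cite{KL} are
\[
\mathrm Q^-_{1/2}=B_{1/2}\times(2^{-\sm},2\cdot2^{-\sm}),\qquad
\mathrm Q^+_{1/2}=B_{1/2}\times(3\cdot2^{-\sm},4\cdot2^{-\sm}).
\]
Suppose that \eqref{main} holds in $B_2\times(0,4\cdot2^{-\sm})$. Taking
$\dt=1/4$, and for $T$ the time of any point of $\mathrm Q^+_{1/2}$, we obtain
\[
\sup_{\mathrm Q^-_{1/2}}u\le C\Bigl(\inf_{\mathrm Q^+_{1/2}}u+C_0\Bigr)
\]
with a universal $C$. For $\sm\ge1$ our domain is contained in the domain
$B_2\times(0,2^\sm]$ of \cite{KL}. For $\sm<1$ the latter does not contain
$\mathrm Q^+_{1/2}$, so the equation has to be assumed up to the top of that
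cylinder, as it is here.

\end{document}
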